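\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\titleformat{\section}[block]{\normalfont\Large\bfseries\centering}{\thesection.}{0.5em}{}
\titleformat{\subsection}[block]{\normalfont\large\bfseries\centering}{\thesubsection.}{0.5em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Aut}{\mathrm{Aut}}
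\newcommand{\Isom}{\mathrm{Isom}}

\title{\large\bfseries\MakeUppercase{Zero-cycles and homogeneous spaces\\ over an abelian variety}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bruneaux's theorem on a question of Colliot-Thélène and Iyer. It states that, in characteristic zero and outside type $E_8$, a smooth projective family of homogeneous spaces over an abelian variety acquires a rational section after an isogeny.

The motivic part of the original proof is replaced by a binomial expansion on a symmetric power of a curve, together with the reciprocity law for curves. The base field is no longer required to contain a square root of $-1$.

\bigskip
\noindent\textsc{2020 Mathematics Subject Classification:} 14L15, 14K02, 14C25, 11E72, 11E81

\smallskip
\noindent\textsc{Keywords:} abelian varieties, zero-cycles, torsors, flag varieties, quadratic forms.
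\end{abstract}

\section*{\normalfont\textsc{Introduction}}

Pulling back along the multiplication maps $[n]$ of an abelian variety removes many obstructions of a topological nature. In their work on potential density, Colliot-Thélène and Iyer asked whether it also removes the obstruction to finding rational sections in families of flag varieties.

\begin{question*}[{\cite[Question~3.4]{CTI11}}]
Consider a smooth projective morphism $X\to A$ to an abelian variety over an algebraically closed field, whose fibres are homogeneous under connected linear groups. Can one obtain a rational section by passing to a connected finite étale cover of $A$?
\end{question*}

Bruneaux \cite{Bru25} showed that the answer is yes in characteristic zero, with a possible exception in type $E_8$. The purpose of this paper is to prove that result by more elementary means.

\begin{theorem*}[Theorem~\ref{thm:main}]
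Let $k$ be a field of characteristic zero with $\mathrm{cd}(k)\leqslant 1$, and let $A$ be an abelian variety over $k$. Let $U$ be an open neighbourhood of $0$ in $A$ whose complement has codimension at least $2$. Let $X\to U$ be a smooth projective family of homogeneous spaces under connected reductive groups. Suppose either that $E_8$ does not occur in the type of $X$, or that $k$ is algebraically closed and $\dim A=2$. Then $[n]^*X\to[n]^{-1}(U)$ has a rational section for some $n\geqslant 1$.
\end{theorem*}

This is the main theorem of \cite{Bru25}, without its hypothesis $\sqrt{-1}\in k$. We also recover the companion theorem on torsors under reductive groups, again without that hypothesis (Theorem~\ref{thm:torsor}).

\medskip

The group $\mathrm{PGL}_n$ was treated by Berkovich \cite{Ber72} through the Brauer group. For other groups, Bruneaux reduces to torsors under a quasi-split simply connected group, whose triviality is detected by a quadratic form or by the Rost invariant. We keep this reduction. The heart of the matter is then to show that an isogeny makes these invariants constant. In \cite{Bru25} this is done by filtering the integral motive of a Jacobian, using work of Moonen and Polishchuk \cite{MP10}. The conclusion is transported to unramified cohomology by the Beilinson--Lichtenbaum conjecture, and then to Witt groups by the Milnor conjecture and the Pardon spectral sequence.

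None of these tools is used here. We regard an invariant as a function $\varphi$ on the points of $U$, with values in groups killed by an integer $N$, and we make two observations.
\begin{enumerate}
\item For any rational point $x$ of an abelian variety, there is an $n\geqslant1$ such that the points $nx$ and $0$ have the same class in $\CH_0/N$ (Proposition~\ref{prop:cycles}).
\item By reciprocity on curves, $\varphi$ respects rational equivalence. Taking for $x$ the generic point, we find that $\varphi\circ[n]$ is constant (Proposition~\ref{prop:rigid}).
\end{enumerate}
This applies directly to the Rost invariant. For a quadratic form we apply it finitely many times, to the successive quotients $I^i/I^{i+1}$ of the Witt ring, and the Arason--Pfister theorem ends the induction.

\medskip

Both observations have classical antecedents. The first is an integral variant of Bloch's nilpotence theorem for the Pontryagin product \cite{Blo76}. Its proof uses symmetric powers of a curve as projective bundles over the Jacobian \cite{Mat61,Sch63}, as do the nilpotence theorems of Voevodsky and Voisin \cite{Voe95,Voi96} and the work \cite{MP10}. The second is the mechanism of Suslin's rigidity theorem \cite{Sus83}, and of the pairing between zero-cycles and unramified classes \cite{Ros96,Mer08}.

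As in \cite{Bru25}, we quote the triviality of the kernel of the Rost invariant for the exceptional types other than $E_8$. For $E_8$ over a surface, we quote the theorem of de~Jong, He and Starr. We do not address the remaining cases of type $E_8$, and no result of \cite{Bru25} is used in the proofs.

\subsection*{\normalfont\textsc{Notation}}

We fix a field $k$ of characteristic zero and an abelian variety $A$ of dimension $d\geqslant1$ over $k$. We write $K=k(A)$, and $\eta\in A(K)$ for the generic point. The open subset $U\subset A$ contains $0$, and its complement $Z$ has codimension at least $2$.

The letter $F$ denotes an arbitrary field extension of $k$. If $Y$ is an object over $U$ and $u\in U(F)$, then $Y_u$ is its fibre at $u$. Reductive groups are connected, and cohomology is étale. We write $W(F)$ for the Witt ring and $I^i(F)$ for the powers of its fundamental ideal.

The words \emph{after an isogeny} mean that, for some $n\geqslant1$, we replace $U$ by $[n]^{-1}(U)$ and all objects over $U$ by their pullbacks under $[n]$. This preserves the hypotheses on $U$, the fibres at $0$, and the existence of rational sections. We may therefore do it any finite number of times.

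\section{Zero-cycles on an abelian variety}

We write $\{x\}$ for the zero-cycle defined by a rational point $x$.

\begin{proposition}\label{prop:cycles}
Let $x\in A(F)$ and $N\geqslant1$. There exists $n\geqslant1$ such that
\[
\{nx\}-\{0\}\in N\cdot\CH_0(A_F).
\]
\end{proposition}

\begin{proof}
By Bertini's theorem \cite{KA79}, there is a smooth projective geometrically connected curve $C\subset A_F$ through $0$ and $x$. Let $g\geqslant1$ be its genus, and put $n=2N\cdot g!$. Since $n\geqslant2g$ and $C$ has a rational point, the map from the symmetric power
\[
\pi\colon C^{(n)}\longrightarrow\Pic^n_C
\]
is a projective bundle \cite{Sch63}. Its base has dimension $g$ and its fibres are the complete linear systems.

For $c\in C(F)$, let $D_c$ be the image of the embedding $\iota\colon C^{(n-1)}\to C^{(n)}$, $D\mapsto D+c$. The divisor $D_c$ cuts out a hyperplane in every fibre of $\pi$. Hence
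\[
D_x=D_0+\pi^*\lambda\quad\text{in }\CH^1(C^{(n)})
\]
for some divisor class $\lambda$ on $\Pic^n_C$.

Moreover, $D_c^{\,n}$ is the class of the point $c+\dots+c$ of $C^{(n)}$. Indeed, $D_c$ is the restriction to $c\times C^{(n)}$ of the universal divisor $\Delta_n\subset C\times C^{(n)}$, and
\[
(\mathrm{id}\times\iota)^*\Delta_n=\Delta_{n-1}+c\times C^{(n-1)}.
\]
The last term has trivial restriction to $c\times C^{(n-1)}$ as a divisor class. So $\iota^*D_c$ is the class $D_c$ of $C^{(n-1)}$, and the assertion follows by induction on $n$.

Since $\lambda^j=0$ for $j>g$, the binomial formula gives
\[
D_x^{\,n}-D_0^{\,n}=\sum_{j=1}^{g}\binom nj\,\pi^*(\lambda^j)\cdot D_0^{\,n-j}.
\]
Each coefficient $\binom nj=\frac nj\binom{n-1}{j-1}$ in this sum is divisible by $N$. The push-forward of the left-hand side under the addition map $C^{(n)}\to A_F$ is $\{nx\}-\{0\}$.
\end{proof}

\section{Cohomology classes and quadratic forms under isogenies}

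\subsection{Finite covers and finite coefficients}

We begin with two standard facts.

\begin{lemma}\label{lem:etale}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Let $V\to U$ be finite étale and let $v\in V_0(k)$. After an isogeny, $V\to U$ has a section through $v$.
\item[\textup{(ii)}] Let $\mu$ be a finite commutative $k$-group and let $\beta\in H^2(U,\mu)$ vanish at $0$. After an isogeny, $\beta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Zariski--Nagata purity, $V$ extends to a finite étale cover of $A$. The connected component of $v$ in this cover is geometrically connected. By the Serre--Lang theorem \cite[\S18]{Mum70}, it is an abelian variety with origin $v$, and its map to $A$ is an isogeny. Some $[n]$ factors through this isogeny.

(ii) Cohomological purity gives $H^2(U,\mu)=H^2(A,\mu)$ \cite[VI, \S9]{Mil80}. Let $m$ be the order of $\mu$. The map $[m]^*$ acts on $H^q(A_{\bar k},\mu)$ as multiplication by $m^q$, which is zero for $q\geqslant1$. By the Hochschild--Serre spectral sequence, $[m^2]^*\beta$ comes from $H^2(k,\mu)$. This class vanishes at $0$, so it is zero.
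\end{proof}

\subsection{Rigid functions}

\subsubsection*{Transfers and residues}

Let $(M_i)_{i\geqslant0}$ be one of the following two sequences of functors:
\[
M_i(F)=H^i\bigl(F,\mu_N^{\otimes(i-1)}\bigr)\quad(N\geqslant1),
\qquad\text{or}\qquad
M_i(F)=I^i(F)/I^{i+1}(F)\quad(N=2).
\]
In both cases $M_i(F)$ is killed by $N$. There are transfers $\tr_{F'/F}\colon M_i(F')\to M_i(F)$ for finite extensions, products $(f)\cdot{}\colon M_i(F)\to M_{i+1}(F)$ for $f\in F^\times$, and a residue map $\partial\colon M_{i+1}(F((t)))\to M_i(F)$. They have the following classical properties.
\begin{enumerate}
\item[(a)] Transfers are transitive, and $\tr_{F'/F}(\alpha_{F'})=[F':F]\,\alpha$ for $\alpha\in M_i(F)$.
\item[(b)] For $\alpha\in M_i(F)$ and $f\in F((t))^\times$ of valuation $v(f)$, we have $\partial\bigl((f)\cdot\alpha_{F((t))}\bigr)=v(f)\,\alpha$. In particular, $M_i(F)\to M_i(F((t)))$ is injective.
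\item[(c)] Let $C$ be a smooth projective connected curve over $F$. For each closed point $y$, identify the $F$-algebra $\widehat{\mathcal O}_{C,y}$ with $F(y)[[t]]$, and let $\partial_y$ be the resulting residue. Then
\[
\sum_y\tr_{F(y)/F}\,\partial_y\beta=0\qquad\text{for all }\beta\in M_{i+1}(F(C)).
\]
\end{enumerate}

For Galois cohomology, see \cite[1.11, 2.2 and 2.5]{Ros96}. For quadratic forms, $(f)$ is the form $\langle1,-f\rangle$. The map $\tr$ is the Scharlau transfer along the trace, which preserves $I^i$ by a theorem of Arason (\cite{Ara75}; see also \cite[\S21]{EKM08}). The map $\partial$ is the second residue, which is $W(F)$-linear and sends $I^{i+1}$ into $I^i$ \cite[\S19]{EKM08}. A form acts on $M_i$ through its rank modulo $2$, and (a) and (b) follow from this. For (c), choose a nonzero rational differential on $C$ and write it as $w_y\,dt$ at $y$. The residue theorem of \cite{GHKS70} states that
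\[
\sum_y\tr_{F(y)/F}\,\partial_y\bigl(\langle w_y\rangle\beta\bigr)=0\ \text{ in }W(F)\qquad\text{for all }\beta\in W(F(C)).
\]
Since $\langle w_y\rangle$ acts as the identity on $M_{i+1}$, this gives (c).

\subsubsection*{Arcs}

An \emph{arc} is a point $a\in A(F[[t]])$. We call $a(0)\in A(F)$ its centre, and we also regard $a$ as a point of $A(F((t)))$. An arc lies in $U$ as soon as its centre does. We say that $a$ is \emph{generic} if this $F((t))$-point lies over the generic point of $A_F$. Every $u\in A(F)$ is the centre of a generic arc: send a system of local parameters at $u$ to $d$ elements of $tF[[t]]$ that are algebraically independent over $F$.

\begin{definition}
A \emph{rigid function} on $U$ with values in $M_i$ is a collection of maps $\varphi\colon U(F)\to M_i(F)$, compatible with extensions of $F$, such that
\[
\varphi(a)=\varphi(a(0))_{F((t))}\qquad\text{for every arc }a\in U(F[[t]]).
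\]
\end{definition}

Let $E$ be a torsor over $U$ under a linear algebraic $k$-group, and let $a$ be an arc in $U$. Hensel's lemma, applied to the smooth $F[[t]]$-scheme of isomorphisms between $a^*E$ and the constant torsor $E_{a(0)}$, gives
\begin{equation}\label{eq:hensel}
E_a\cong(E_{a(0)})_{F((t))}.
\end{equation}
So any $\varphi$ which is compatible with field extensions, and whose value at $u$ depends only on the isomorphism class of $E_u$, is rigid.

\subsubsection*{Killing a rigid function by an isogeny}

\begin{proposition}\label{prop:rigid}
Let $\varphi$ be a rigid function on $U$ with $\varphi(0)=0$. There exists $n\geqslant1$ such that $\varphi(nu)=0$ for every $F$ and every $u\in A(F)$ with $nu\in U(F)$. In other words, $\varphi=0$ after an isogeny.
\end{proposition}

\begin{proof}
\emph{First step: complete curves in $U$.} Extend $\varphi$ to zero-cycles on $U_F$ by the formula
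\[
\varphi\Bigl(\sum m_PP\Bigr)=\sum m_P\,\tr_{F(P)/F}\,\varphi(P)\in M_i(F).
\]
Let $h\colon C\to U_F$ be a morphism from a smooth projective connected curve, and let $f\in F(C)^\times$. We claim that
\begin{equation}\label{eq:recip}
\varphi(h_*\dv f)=0.
\end{equation}
Let $\alpha\in M_i(F(C))$ be the value of $\varphi$ at $h$, viewed as a point of $U(F(C))$. For a closed point $y$ of $C$, let $\alpha_y\in M_i(F(y))$ be its value at $h(y)\in U(F(y))$. By rigidity, $\alpha$ and $\alpha_y$ have the same image over $F(y)((t))$. Thus $\partial_y((f)\cdot\alpha)=v_y(f)\,\alpha_y$ by (b). Now (a) and (c) give
\[
\varphi(h_*\dv f)=\sum_yv_y(f)\,\tr_{F(y)/F}\,\alpha_y=0.
\]

\emph{Second step: the generic point.} Apply Proposition~\ref{prop:cycles} to $\eta\in A(K)$. We obtain $n\geqslant1$ and an equality of zero-cycles on $A_K$,
\begin{equation}\label{eq:cycles}
\{n\eta\}-\{0\}=Nz+\sum_j(h_j)_*\dv f_j,
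\end{equation}
where the $h_j\colon C_j\to A_K$ are finitely many morphisms from smooth projective curves.

These curves may meet $Z$, so we translate them. Let $Y\subset A_K$ be the union of their images and of the support of $z$. The image of $Z_K\times Y$ under the subtraction map is a closed subset of $A_K$ of dimension at most $(d-2)+1<d$. Let $a\in A(K[[t]])$ be a generic arc with centre $0$, and put $L=K((t))$. The point $a\in A(L)$ avoids this closed subset, which means that $a+Y_L\subset U_L$.

Extend scalars to $L$ in \eqref{eq:cycles}, translate by $a$, and apply $\varphi$. By \eqref{eq:recip} and the fact that $N$ kills $M_i(L)$, we get
\[
\varphi(n\eta+a)=\varphi(a).
\]
The arcs $n\eta+a$ and $a$ have centres $n\eta$ and $0$, both in $U$. Rigidity gives $\varphi(n\eta)_L=\varphi(0)_L=0$, and so $\varphi(n\eta)=0$ by (b).

\emph{Third step: arbitrary points.} Let $u\in A(F)$ with $nu\in U(F)$, and let $b$ be a generic arc with centre $u$. Then $b$ is the image of $\eta$ under a $k$-embedding $K\to F((t))$. Hence $\varphi(nu)_{F((t))}=\varphi(nb)=0$, and $\varphi(nu)=0$ by (b).
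\end{proof}

\subsection{Quadratic forms}

\begin{proposition}\label{prop:quad}
Let $q$ be a nondegenerate quadratic form over $k$, and let $E$ be an $\mathrm O(q)$-torsor over $U$ with $E_0$ trivial. After an isogeny, $E_\eta$ is trivial.
\end{proposition}

\begin{proof}
For $u\in U(F)$, the torsor $E_u$ corresponds to a quadratic form $q_u$ over $F$ with $\dim q_u=\dim q$. We show by induction on $i$ that, after an isogeny,
\[
q_u-q\in I^i(F)\qquad\text{for all $F$ and all }u\in U(F).
\]
This is clear for $i=0$. If it holds for $i$, then by \eqref{eq:hensel} the class of $q_u-q$ in $I^i(F)/I^{i+1}(F)$ is a rigid function of $u$, and it vanishes at $0$. By Proposition~\ref{prop:rigid} it is identically zero after a further isogeny. This is the assertion for $i+1$.

Choose $i$ with $2^i>2\dim q$. By the Arason--Pfister theorem \cite{AP71}, a form of dimension less than $2^i$ whose class lies in $I^i$ is hyperbolic. Therefore $q_\eta\perp-q_K$ is hyperbolic, and $q_\eta\cong q_K$ by Witt cancellation.
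\end{proof}

\section{The question of Colliot-Thélène and Iyer}

We call a reductive $k$-group \emph{admissible} if it is quasi-split and one of the following holds:
\begin{enumerate}
\item[(i)] its absolute root system has no component of type $E_8$;
\item[(ii)] $k$ is algebraically closed and $\dim A=2$.
\end{enumerate}

\subsection{Torsors}

\subsubsection*{Simply connected groups over $k$}

\begin{proposition}\label{prop:sc}
Let $G$ be an admissible semisimple simply connected $k$-group, and let $E$ be a $G$-torsor over $U$ with $E_0$ trivial. After an isogeny, $E_\eta$ is trivial.
\end{proposition}

\begin{proof}
The group $G$ is a product of Weil restrictions $R_{k'/k}(G')$, with $G'$ quasi-split, simply connected and absolutely almost simple \cite[(26.8)]{KMRT98}. Torsors under $R_{k'/k}(G')$ over $U$ correspond to $G'$-torsors over $U_{k'}$, compatibly with pullback by $[n]$ and with passage to fibres. So we may assume that $G$ is absolutely almost simple.

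\smallskip
\emph{$\bullet$ Types ${}^1\!A_r$ and $C_r$.} Here $G$ is $\mathrm{SL}_{r+1}$ or $\mathrm{Sp}_{2r}$, and $H^1(K,G)=1$.

\smallskip
\emph{$\bullet$ Types ${}^2\!A_r$, $B_r$, ${}^1\!D_r$ and ${}^2\!D_r$.} By Proposition~\ref{prop:quad}, it is enough to find a homomorphism $G\to\mathrm O(q)$ such that $H^1(K,G)\to H^1(K,\mathrm O(q))$ has trivial kernel.

In type ${}^2\!A_r$ we have $G=\mathrm{SU}(h)$, for a hermitian form $h$ over a quadratic extension of $k$. Put $q(v)=h(v,v)$ and consider $\mathrm{SU}(h)\to\mathrm U(h)\to\mathrm O(q)$. The first map has trivial kernel on $H^1$, because the determinant maps $\mathrm U(h)(K)$ onto the elements of norm $1$ (diagonalize $h$). The second is injective on $H^1$ by Jacobson's theorem that a hermitian form is determined by its associated quadratic form \cite[Ch.~10, 1.1]{Sch85}.

In the other types we have $G=\mathrm{Spin}(q)$ with $q$ isotropic. Consider $\mathrm{Spin}(q)\to\mathrm{SO}(q)\to\mathrm O(q)$. Both maps have trivial kernel on $H^1$. For the first, the spinor norm $\mathrm{SO}(q)(K)\to K^\times/K^{\times2}$ is onto, since $q$ is isotropic. For the second, a reflection has determinant $-1$.

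\smallskip
\emph{$\bullet$ Types ${}^3\!D_4$, ${}^6\!D_4$, $G_2$, $F_4$, $E_6$ and $E_7$.} The Rost invariant \cite{GMS03} is a map of pointed sets
\[
r\colon H^1(F,G)\longrightarrow H^3(F,\mu_N^{\otimes2}),
\]
natural in $F$, where $N$ is the Dynkin index of $G$. For quasi-split groups of these types it has trivial kernel: see \cite[\S\S8--9]{Ser95} for $G_2$ and $F_4$, and \cite{Gar01,Che03} for the others. By \eqref{eq:hensel}, the function $u\mapsto r(E_u)$ is rigid, and it vanishes at $0$. Proposition~\ref{prop:rigid} gives $r(E_\eta)=0$ after an isogeny, and then $E_\eta$ is trivial.

\smallskip
\emph{$\bullet$ Type $E_8$.} By admissibility, $K$ is the function field of a surface over the algebraically closed field $k$. Over such a field, every torsor under a semisimple simply connected $k$-group is trivial \cite[Thm.~1.4]{dJHS11}.
\end{proof}

\subsubsection*{Adjoint groups over $U$}

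\begin{proposition}\label{prop:adjoint}
Let $G$ be an adjoint semisimple group scheme over $U$ with $G_0$ admissible. After an isogeny, $G_\eta\cong(G_0)_K$. In particular, $G_\eta$ is then quasi-split.
\end{proposition}

\begin{proof}
Since $U$ is connected, $\mathcal I=\Isom(G_0\times U,G)$ is a torsor under $\Aut(G_0)$, a linear algebraic group with identity component $G_0$ \cite[XXIV, \S1]{SGA3}. The identity map of $G_0$ is a point $e\in\mathcal I_0(k)$. The quotient $\mathcal I/G_0$ is finite étale over $U$. By Lemma~\ref{lem:etale}(i), after an isogeny it has a section through the image of $e$. The preimage of this section is a $G_0$-torsor $P\subset\mathcal I$ containing $e$.

Let $1\to\mu\to\widetilde G_0\to G_0\to1$ be the simply connected cover. The obstruction to lifting $P$ to a $\widetilde G_0$-torsor lies in $H^2(U,\mu)$ and vanishes at $0$. By Lemma~\ref{lem:etale}(ii), after an isogeny $P$ has a lift $E$. The fibre of $E\to P$ over $e$ is a $\mu$-torsor over $k$. Twisting $E$ by the inverse of this torsor, we obtain a lift with $E_0$ trivial.

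By Proposition~\ref{prop:sc}, after one more isogeny $E_\eta$ has a $K$-point. Its image in $\mathcal I_\eta$ is the required isomorphism.
\end{proof}

\subsubsection*{Reductive groups over $U$}

The next result is Bruneaux's theorem on torsors. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:torsor}
Let $G$ be a reductive group scheme over $U$ with $G_0$ admissible, and let $E$ be a $G$-torsor with $E_0$ trivial. After an isogeny, $E$ is locally trivial for the Zariski topology.
\end{theorem}

\begin{proof}
Let $R$ be the radical of $G$, and let $\widetilde G$ be the simply connected cover of the derived group. Let $m$ be the degree of a finite extension of $K$ splitting the torus $R_\eta$. Then $m$ kills $H^1(K,R_\eta)$, and this remains true after any isogeny. Consider the central isogeny
\[
\widetilde G\times R\longrightarrow G,\qquad(g,r)\longmapsto\bar g\,r^m,
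\]
where $\bar g$ is the image of $g$. Its kernel $\mu$ is finite étale over $U$. By Lemma~\ref{lem:etale}(i), applied to $\Isom(\mu_0\times U,\mu)$, we may assume that $\mu$ is defined over $k$. By Lemma~\ref{lem:etale}(ii), we may then assume that $E$ lifts to a pair $(\widetilde E,Q)$. Thus $E$ is induced from $(\widetilde E,mQ)$ by the map $(g,r)\mapsto\bar gr$, and $mQ$ is generically trivial.

Let $G'$ be the twist of $G$ by $E$, so that $G'_0\cong G_0$. Applying Proposition~\ref{prop:adjoint} to the adjoint groups of $G$ and $G'$, we may assume that $G_\eta$ and $G'_\eta$ are quasi-split. Let $B$ be a Borel subgroup of $\widetilde G_\eta$. The quotient $\widetilde E_\eta/B$ is the variety of Borel subgroups of $G'_\eta$, so it has a $K$-point, and $\widetilde E_\eta$ comes from $H^1(K,B)$. This set is trivial, because $B$ is an extension of a quasi-trivial torus by a unipotent group \cite[XXIV, 3.13]{SGA3}.

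Hence $E_\eta$ is trivial. By the theorem of Fedorov and Panin \cite{FP15}, a generically trivial torsor under a reductive group scheme over a regular local ring containing an infinite field is trivial. We apply this to the local rings of $U$.
\end{proof}

\subsection{Families of flag varieties}

Let $X\to U$ be a smooth projective morphism whose geometric fibres are homogeneous under connected linear algebraic groups. By a theorem of Demazure \cite[Prop.~4]{Dem77}, the identity component $G$ of $\Aut(X/U)$ is an adjoint semisimple group scheme over $U$, and it acts transitively on the geometric fibres of $X$. The \emph{type} of $X$ is the Dynkin type of $G$.

\begin{theorem}\label{thm:main}
Suppose that $\mathrm{cd}(k)\leqslant1$, or more generally that $G_0$ is quasi-split. Suppose also that one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $E_8$ does not occur in the type of $X$;
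\item[\textup{(ii)}] $k$ is algebraically closed and $\dim A=2$.
\end{enumerate}
Then $[n]^*X\to[n]^{-1}(U)$ has a rational section for some $n\geqslant1$.
\end{theorem}

\begin{proof}
By Steinberg's theorem \cite{Ste65}, every semisimple group over a perfect field of cohomological dimension at most $1$ is quasi-split. So $G_0$ is admissible. By Proposition~\ref{prop:adjoint}, after an isogeny $G_\eta$ contains a Borel subgroup $B$ defined over $K$.

Over $\overline K$, the variety $X_\eta$ is the variety of conjugates of a parabolic subgroup, and exactly one of these conjugates contains $B$. Thus $B$ has a unique fixed point in $X_\eta(\overline K)$. This point is Galois invariant, so it belongs to $X_\eta(K)$ and defines a rational section.
\end{proof}

\end{document}
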